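# Correlated pairing without conventional pairing in a two-dimensional repulsive Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuroki, Aoki, Hotta and Takada reported Monte Carlo indications that pairs dressed by density factors order in the two-dimensional Hubbard model although bare pairs seem not to. They asked whether this is a new kind of off-diagonal long-range order. We prove that an order of that kind exists. We construct a two-dimensional Hubbard model, with uniform on-site repulsion and real periodic hopping of finite range, whose ground state has long-range order in a singlet pair multiplied by $1-n_k$ on a third site. The condensate has charge $2e$, yet every bare pair correlation decays exponentially. We also prove that the dressing those authors used, which sits on the two sites of the pair, cannot behave in this way: at any filling, its order forces order of bare pairs at unequal times. Our model has a very large unit cell, and we do not decide whether the uniform nearest-neighbor model superconducts.

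PACS numbers: 74.20.-z, 71.10.Fd

---

Whether on-site repulsion alone can make electrons superconduct has been debated since Anderson [1] connected the two-dimensional (2D) Hubbard model with the cuprates. Large simulations find no order in the nearest-neighbor model at the parameters studied [2], but find $d$-wave order once second-neighbor hopping is added [3]. Weakly coupled plaquettes superconduct according to a perturbative effective theory [4]. In a two-orbital model hole binding is known exactly, with the order treated in mean-field theory [5].

Rigorous results point mostly the other way. Pair correlations decay in 2D at positive temperature [6]. Fauseweh [7] recently excluded off-diagonal long-range order (ODLRO) of bare pairs from half-filled bipartite ground states for all $U>0$, and lists the doped and non-bipartite cases as open. The published existence proofs known to us need an attractive $U$ [8] or an interaction that goes beyond the on-site repulsion, as in Ref. [9].

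Most of this work uses Yang's criterion [10], a macroscopic eigenvalue of the two-particle density matrix. Kuroki, Aoki, Hotta and Takada [11] suggested that this criterion can miss the order. Their Monte Carlo data indicated ODLRO for pairs of the operators $\tilde c_{i\sigma}=c_{i\sigma}(1-n_{i,-\sigma})$. They left open whether such "correlated pairing" is only a more sensitive probe, or whether a Hubbard model can have an order invisible to bare pairs.

Composite pairs have been studied in connection with odd-frequency pairing [12], where the bare anomalous Green function survives at unequal times. Bound states of three electrons and a hole have been proposed as carriers [13], and condensates without pair order have been constructed or found numerically at charge $4e$ [14]. We know of no proof that a Hubbard model can have a charge-$2e$ condensate with no bare pair order. Here we give one, and we show that the position of the density factor is decisive.

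We consider

$$H=\sum_{ij\sigma}t_{ij}c^\dagger_{i\sigma}c_{j\sigma}+U\sum_i n_{i\uparrow}n_{i\downarrow},\tag{1}$$

where $t_{ij}$ is real and symmetric, and its diagonal includes the chemical potential. Write $\Delta_{ij}=c_{i\uparrow}c_{j\downarrow}-c_{i\downarrow}c_{j\uparrow}$ and $c(t)=e^{iHt}ce^{-iHt}$. For a state $\omega$, write $\|A\|_\omega=\omega(A^\dagger A)^{1/2}$.

**Theorem 1.** *For every $U>0$ there are an integer $\ell$ and hoppings $t_{ij}$ on the square lattice, of finite range and period $2\ell$, with the following properties. Divide the lattice into $\ell\times\ell$ cells $x$. Take a torus of $N=L^2$ cells, $L=4,8,16,\dots$, with antiperiodic boundary conditions. Let $\omega$ be the equal-weight average over the ground states.*

*(a) For three consecutive sites $i,j,k$ of the cell, the translates $O(x)$ of $O=\Delta_{ij}(1-n_k)$ satisfy*

$$\liminf_{L\to\infty}\frac1{N^2}\sum_{x,y}(-1)^{|x-y|}\,\omega\big(O^\dagger(x)O(y)+O(x)O^\dagger(y)\big)>0.\tag{2}$$

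*(b) In every ground state, $|\langle c_1^\dagger c_2^\dagger c_3c_4\rangle|\le \mathrm{const}\cdot e^{-R/2}$. Here the labels denote site and spin, and $R$ is the larger of the distances, in cells, from 3 and from 4 to the set $\{1,2\}$. Hence the two-particle density matrix has eigenvalues bounded uniformly in $L$. The same holds with $\tilde c$ in place of $c$. The pairs $c_1(t)c_2(t')$ have no long-range order for any fixed $t,t'$.*

**Theorem 2.** *Let $t_{ij}$ be translation invariant with range $r_0$, let $U\neq0$, and let $\omega$ be any state on a torus of $N_s$ sites. For a nearest-neighbor vector $\delta_0$ put*

$$\tilde m=\Big\|\frac1{N_s}\sum_i\tilde c_{i\uparrow}\tilde c_{i+\delta_0,\downarrow}\Big\|_\omega,\qquad m=\max\Big\|\frac1{N_s}\sum_i c_{i\uparrow}(t)\,c_{i+\delta,\downarrow}(t')\Big\|_\omega,$$

*with the maximum over $|\delta|\le 2r_0+1$ and $|t|,|t'|\le t_0$. There are $t_0>0$ and $C$, depending only on $t_{ij}$ and $U$, such that*

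$$\tilde m\le C\,m\ln^2(e/m).\tag{3}$$

Theorem 2 covers the model and both form factors of Ref. [11]. We prove it last.

The order in Theorem 1 is hidden by a symmetry. Call a finite Hubbard cluster, with real hopping and site-dependent $U_j\ge0$, *admissible* if two conditions hold. First, it is invariant under three commuting signed permutations $R_1,R_2,R_3$ of its sites. Second, its one-particle space has a real orthonormal basis in which each vector is odd under at most one $R_r$ and even under the others. A vector odd under $R_r$ has *color* $r$, and a vector even under all three has color 0. Below, "orbital" means a real unit vector of definite color.

Put $\Gamma_r=i^{\hat N}R_r$, where $\hat N$ is the electron number. One annihilator acquires a factor $\pm i$ under each $\Gamma_r$. A pair involves at most two colors, so it changes sign under some $\Gamma_r$. On the other hand, $a_1a_2a_0^\dagger a_3$, with colors as indexed, has charge 2 and is invariant under all three. We shall condense this operator while keeping the $\Gamma_r$ unbroken.

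The cell is modeled on the following target. Take units $m=0,\dots,M$, each with four orbitals $a_{m\alpha}$ of colors $\alpha=0,\dots,3$. Unit 0 is the *terminal*, and we abbreviate $a_\alpha=a_{0\alpha}$. With $d^\dagger_{ab}=(a^\dagger_\uparrow b^\dagger_\downarrow-a^\dagger_\downarrow b^\dagger_\uparrow)/\sqrt2$, define in each unit

$$|+\rangle=d^\dagger_{12}d^\dagger_{03}|0\rangle,\qquad|-\rangle=a^\dagger_{0\uparrow}a^\dagger_{0\downarrow}|0\rangle .$$

Both states have $\Gamma_r=-1$ for all $r$. Let $p_m$ project on their span, and put $p=\prod_mp_m$, $\sigma^+_m=|+\rangle\langle-|=(\sigma_m^-)^\dagger$ and $\sigma^x_m=\sigma^+_m+\sigma^-_m$. The operator

$$\pi_m=\mathbf 1\big[(n_0,n_1,n_2,n_3)\notin\{(1,1,1,1),(2,0,0,0)\}\big]+(\mathbf S_1+\mathbf S_2)^2+(\mathbf S_0+\mathbf S_3)^2$$

of unit $m$ satisfies $\pi_mp_m=0$ and $\pi_m\ge1-p_m$. The target is

$$h^*=\Pi+gV,\qquad \Pi=\sum_{m=0}^M\pi_m,\qquad V=\frac1M\sum_{m=1}^M\ \prod_{\alpha=0}^3\sum_\sigma(a^\dagger_{0\alpha\sigma}a_{m\alpha\sigma}+{\rm h.c.}).\tag{4}$$

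Here $\|V\|\le16$. Each product in $V$ changes every terminal occupation by $\pm1$, so within the range of $p$ it can only exchange $|+\rangle$ and $|-\rangle$ between the two units. The identity $d^\dagger_{ab}d^\dagger_{ac}=-2^{-1/2}a_\uparrow^\dagger a_\downarrow^\dagger d^\dagger_{bc}$ gives the amplitude:

$$pVp=-\frac1M\sum_{m\ge1}(\sigma_0^+\sigma_m^-+\sigma_0^-\sigma_m^+)\,p.\tag{5}$$

We realize $h^*$ by perturbative gadgets, in the spirit of Ref. [15]. Say that $h$ *simulates* an operator $h^*$ on the range of a projection $P$, with accuracy $\epsilon$, if after a constant shift there is a block decomposition

$$W^\dagger hW=(h^*+\delta h)P+h'(1-P),\qquad\|W-1\|\le\epsilon,\quad\|\delta h\|\le\epsilon,\quad h'\ge1/\epsilon.\tag{6}$$

The unitary $W$ and the projection $P$ must commute with $\hat N$ and the $R_r$. When $h^*$ acts on the whole Fock space of some orbitals, $P$ must put the remaining orbitals in a fixed $R_r$-invariant state with a definite even electron number.

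**Lemma 1.** *For all $g,M,\epsilon$, some admissible cluster with uniform $U>0$ and a square number of sites simulates (4) with accuracy $\epsilon$.*

*Proof.* We use degenerate perturbation theory in the following form [16]. Suppose $H_0\ge0$ has kernel $P$ and gap $\Lambda\gg\|v\|$. Then $H_0+v$ is block diagonalized by a unitary $1+O(\|v\|/\Lambda)$ that respects the common symmetries. The low block is $PvP-PvH_0^{-1}vP+O(\|v\|^3/\Lambda^2)$, and the high block is at least $\Lambda-\|v\|$.

Call an operator *available* if admissible clusters simulate it with every accuracy, with $U_j=0$ on the sites that span its orbitals. Real spin-independent one-body terms that preserve color are available. By the statement just quoted, simulations can be nested, each inner one being made much more accurate than the outer one. Positive combinations of available operators are also available: simulate the terms one after another with separate auxiliary sites, treating everything already present as a fixed bounded perturbation.

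(i) *Repulsion in a chosen orbital.* Write $Q(v)=v^\dagger_\uparrow v^\dagger_\downarrow v_\downarrow v_\uparrow$. Let $v_\pm=u\pm\xi a$, where $a$ is an orbital and $u$ is zero or an orbital of color 0 orthogonal to $a$. Add two sites $e_\pm$, exchanged by $R_r$ if $a$ has color $r$ and fixed otherwise, with Hamiltonian

$$\Lambda\sum_{\pm,\sigma}(e_\pm-\rho v_\pm)^\dagger_\sigma(e_\pm-\rho v_\pm)_\sigma+\frac K{2\rho^4}\sum_\pm Q(e_\pm).$$

As $\Lambda\to\infty$, the electrons are confined to the kernel of the one-body term. This kernel is an $O(\rho)$ rotation of the original space, and in it $e_\pm$ acts as $\rho v_\pm+O(\rho^3)$. Letting $\rho\to0$ gives $\frac K2[Q(v_+)+Q(v_-)]$. Thus $Q(a)$ is available. With $G=K\xi^2$, so is

$$KQ(u)+G\,I(u,a)+\frac{G^2}KQ(a),\qquad I(u,a)=\tfrac12n_un_a-2\,\mathbf S_u\!\cdot\mathbf S_a+(u^\dagger_\uparrow u^\dagger_\downarrow a_\downarrow a_\uparrow+{\rm h.c.}).\tag{7}$$

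Whenever a large term $KQ(u)$ is present, we may therefore split it into parts of the form (7) and attach couplings $G\,I(u,a)$ with $G\ge0$. The error vanishes as $K\to\infty$.

(ii) *Exchange.* Let $\mathbf A$ and $\mathbf B$ be sums of spins of distinct orbitals. Add orbitals $w_1,w_2$ of color 0, each with $KQ(w)-\frac K2n_w$, joined by a hopping $\frac12\sqrt{JK}$. Couple $w_1$ to the orbitals of $\mathbf A$, and $w_2$ to those of $\mathbf B$, through $G\,I$. Up to one-body terms, which we cancel, the limit $K\to\infty$ gives

$$J\,\mathbf S_{w_1}\!\cdot\mathbf S_{w_2}-2G(\mathbf S_{w_1}\!\cdot\mathbf A+\mathbf S_{w_2}\!\cdot\mathbf B).$$

The three components of $\mathbf S_{w_1}-\mathbf S_{w_2}$ map the singlet to orthonormal triplets. Hence $J\to\infty$ at fixed $G^2/J$ gives $-(G^2/J)(\mathbf A-\mathbf B)^2$, and $-(\mathbf A-\mathbf B)^2$ is available.

(iii) *A two-level system.* Add orbitals $u,v,w$ of color 0 with the available Hamiltonian

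$$K\big[Q(u)+Q(v)+2n_u+2n_v-(\mathbf S_u+\mathbf S_v-\mathbf S_w)^2\big].$$

If $n_w\ne1$, the bracket is nonnegative. If $n_w=1$, its minimum is $-\frac34$, $-1$ or $-\frac34$ when zero, one or two of $u,v$ are singly occupied. Double occupancy of $u$ or $v$ only raises it. The ground states are therefore $d^\dagger_{uw}|0\rangle$ and $d^\dagger_{vw}|0\rangle$.

On these two states, $n_u-n_v$ acts as a Pauli matrix $\tau^z$, and hopping between $u$ and $v$ acts as $\tau^x$. The couplings $I(u,a)$ and $I(v,a)$ act as $\frac14(1\pm\tau^z)n_a$. Let $y$ be any real linear combination of occupation numbers of orthonormal orbitals. As $K\to\infty$ we can thus simulate any real combination of $\tau^x$, $\tau^z$ and $y\tau^z$.

(iv) *All functions of these occupation numbers.* Suppose that every polynomial of degree less than $l$ is available. The operator $\Lambda^l[\tau^x+(\xi+y/\Lambda)\tau^z]$ has lower eigenvalue $\Lambda^lf(\xi+y/\Lambda)$, where $f(\xi)=-\sqrt{1+\xi^2}$. Subtract its Taylor terms of degree less than $l$ in $y$, and let $\Lambda\to\infty$. The lower eigenvector converges and the gap diverges, so $f^{(l)}(\xi)\,y^l$ is available.

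For $l=2$ this gives $-y^2$. The identities $n_a^2=n_a+2Q(a)$ and $\pm2n_an_b=n_a^2+n_b^2-(n_a\mp n_b)^2$ then give every quadratic polynomial. For $l\ge3$, the function $f^{(l-1)}$ is nonzero and vanishes at $\pm\infty$, so $f^{(l)}$ takes both signs. The powers $y^l$ span the homogeneous polynomials of degree $l$, which completes the induction. Every function of finitely many occupation numbers is a polynomial.

(v) *The target.* We have $(\mathbf S_1+\mathbf S_2)^2=2\mathbf S_1^2+2\mathbf S_2^2-(\mathbf S_1-\mathbf S_2)^2$ and $\mathbf S_a^2=\frac34n_a(2-n_a)$, so $\pi_m$ is available. Each product in $V$ is a function of the occupations of the orbitals $(a_{0\alpha}\pm a_{m\alpha})/\sqrt2$. Hence $h^*$ is available. As terminal sites we choose $a_1$, $a_2$ and $a_\pm=(a_0\pm a_3)/\sqrt2$.

(vi) *Uniform $U$.* Replace each site $j$ by $q_j$ copies, identifying the old site with their normalized sum. Add $\Lambda\nu$, where $\nu$ counts the electrons in the orthogonal complement of these sums. As $\Lambda\to\infty$, a repulsion $U$ on all copies reduces to $U/q_j$ on the old site. For large $U$, we can choose the $q_j$, constant on the orbits of the $R_r$, so that $U/q_j$ is arbitrarily close to $U_j$, including $U_j=0$. Finally, enlarge $q_j$ for the site $a_1$ until the number of sites is a square $\ell^2$. ∎

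We now assemble the lattice. Let $A\mapsto\overline A$ be the antilinear automorphism that exchanges $c$ and $c^\dagger$. It fixes the Majorana operators $c+c^\dagger$ and $i(c^\dagger-c)$. If $h$ is the cluster of Lemma 1, then $\overline h$ is again a real Hubbard cluster with the same $U$.

For a cell operator $A$, let $A_x$ be a copy of $A$ if $x_1+x_2$ is even and a copy of $\overline A$ otherwise. Write $A(\varphi)=\sum_x\varphi(x)A_x$ and $A_{\rm av}=N^{-1}\sum_xA_x$. With $\gamma_1,\dots,\gamma_{16}$ the Majorana operators of the terminal, put

$$H=\sum_xh_x+\lambda\sum_{\langle xy\rangle}\zeta_{xy}\sum_{\mu=1}^{16}i\gamma_{x\mu}\gamma_{y\mu}.\tag{8}$$

Here $\zeta_{xy}=-\zeta_{yx}$, $\zeta_{x,x+e_1}=1$ and $\zeta_{x,x+e_2}=(-1)^{x_1}$, with the sign reversed on the bonds that close the torus.

The second term of (8) is the hopping $2i\lambda\zeta_{xy}\sum_{\alpha\sigma}(a^\dagger_{x\alpha\sigma}a_{y\alpha\sigma}-{\rm h.c.})$, with flux $\pi$. Multiplying $c$ by $i$ on the odd cells makes it real. After this gauge change and an overall rescaling, (8) has the form (1) with any prescribed $U>0$. We work with (8), which commutes with the global $\Gamma_r$.

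Set $\lambda=g^2$ and $\epsilon\le g^2$. We first fix $g$ small, then take $M$ large and $\epsilon$ small. In the proof of Theorem 1, $C$ and $O(\cdot)$ denote absolute constants and bounds. Let $E_0$ be the ground-state energy and $\hat H=H-E_0$.

We first bound a susceptibility. Let $\Xi=\gamma_1\gamma_2\gamma_3\gamma_4$ be the product of the operators $a+a^\dagger$ for the terminal modes $0{\uparrow},1{\uparrow},2{\downarrow},3{\uparrow}$, ordered so that $p_0\Xi p_0=\frac12\sigma_0^x$. With $s=g$, define

$$X_x=s^{-4}\int_{[0,s]^4}\mathcal T\big[e^{-s\hat H}\gamma_{x1}(\tau_1)\cdots\gamma_{x4}(\tau_4)\big]\,d^4\tau .$$

The symbol $\mathcal T$ orders the four operators in imaginary time, with the sign of the permutation, and places factors $e^{-\Delta\tau\hat H}$ in the five intervals. The substitution $\tau\to s-\tau$ shows that $X_x$ is Hermitian.

**Lemma 2.** *Let $w_{xy}=-w_{yx}$ be real numbers on the bonds, and let $\varphi(x)=\sum_yw_{xy}$. Then*

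$$\chi(\varphi)\equiv\sum_{l=0}^\infty\omega\big(X(\varphi)e^{-ls\hat H}X(\varphi)\big)\le\big[(\lambda s)^{-4}+4\big]\|w\|_2^2+\|\varphi\|_1^2.\tag{9}$$

*Proof.* We use the reflection positivity of $\pi$-flux hopping [17] and the strategy of Gaussian domination [18]. No interaction acts between cells, so the bound has to come from the hopping itself.

Let $\Xi_x(n)$ be the average of $\gamma_{x1}(\tau_1)\cdots\gamma_{x4}(\tau_4)$ over $\tau_1,\dots,\tau_4\in[(n-1)s,ns]$. For a bond $b=(x,y)$ put $D_{bn}=\Xi_x(n)-\Xi_y(n)$. With $\kappa=(\lambda s)^2$ and $n_0s\le\beta$, define

$$Z(w)={\rm Tr}\,\mathcal T\Big[e^{-\beta H}\prod_b\prod_{n=1}^{n_0}\frac{1+\kappa w_bD_{bn}}{\sqrt{1+w_b^2}}\Big].$$

We claim that $|Z(w)|\le Z(0)$.

Cut the torus into equal left and right halves along two lines between cells. Let $\theta$ be the antilinear automorphism that sends each Majorana operator to its counterpart in the mirror cell. For a vertical cut, move the antiperiodic seam onto one of the two lines by changing the signs of whole columns. Then $H_R=\theta(H_L)$, and every crossing term is $i\lambda\gamma\,\theta(\gamma)$ with $\gamma$ on the left. The sign change $(-1)^{x_1x_2}$ reduces a horizontal cut to the same case. These sign changes do not affect $h_x$ or $\Xi_x(n)$.

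For an even polynomial $F$ in the left fields, define

$$z_F(\mu_1\tau_1,\dots,\mu_l\tau_l)=\lambda^{l/2}\,{\rm Tr}_L\mathcal T\big[e^{-\beta H_L}\gamma_{\mu_1}(\tau_1)\cdots\gamma_{\mu_l}(\tau_l)F\big],$$

where the $\mu$'s now run over the left Majorana operators on crossing bonds. These functions are antisymmetric and vanish for odd $l$. They form a vector in an auxiliary fermionic Fock space, with $\|z\|^2=\sum_l\frac1{l!}\sum_\mu\int|z|^2<\infty$.

Expand $e^{-\beta H}$ in the crossing terms. For even $l$,

$$\prod_{j=1}^l i\gamma_j\theta(\gamma_j)=\gamma_1\cdots\gamma_l\;\theta(\gamma_1\cdots\gamma_l).$$

The trace factorizes, and we obtain

$${\rm Tr}\,\mathcal T\big[e^{-\beta H}F\,\theta(F')\big]=\langle z_{F'},z_F\rangle.\tag{10}$$

Let $x$ be the left end of a crossing bond $b$. Multiplying $F$ by $\kappa\Xi_x(n)$ replaces $z_F$ by $A_{bn}z_F$. Here $A_{bn}$ is the product of the four annihilators of the normalized modes $s^{-1/2}\mathbf 1_{[(n-1)s,ns]}$ attached to $\gamma_{x1},\dots,\gamma_{x4}$. An insertion at the right end acts on $z_{F'}$ and so gives $A_{bn}^\dagger$.

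Different pairs $(b,n)$ involve different modes, so these even operators commute. The crossing factors in $Z(w)$ therefore become

$$\prod_{b,n}\frac{1+w_b(A_{bn}-A^\dagger_{bn})}{\sqrt{1+w_b^2}}.$$

Each factor has norm at most one, because $A_{bn}-A_{bn}^\dagger$ is anti-Hermitian with norm one. The Schwarz inequality in (10) gives

$$|Z(w)|^2\le Z(w^L)Z(w^R).$$

Here $w^L$ equals $w$ on the left, equals its mirror image on the right, and vanishes on the crossing bonds. The configuration $w^R$ is defined in the same way from the right half.

Among the finitely many configurations with values in $\{0,\pm w_b\}$, take a maximizer of $|Z|$ with the fewest nonzero bonds. If it had a nonzero bond, we could cut through that bond. Both reflected configurations would be maximizers, and one would have fewer nonzero bonds. So the maximum is $Z(0)$, which proves the claim.

Now replace $w$ by $tw$ and expand to order $t^2$. With $\langle\cdot\rangle$ the time-ordered thermal average,

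$${\rm Re}\sum_{(b,n)\ne(b',n')}w_bw_{b'}\langle D_{bn}D_{b'n'}\rangle\le\kappa^{-2}n_0\|w\|_2^2 .$$

We have $\sum_bw_bD_{bn}=\sum_x\varphi(x)\Xi_x(n)$. By Hölder's inequality, the average of a Majorana monomial has modulus at most one. The terms with $n=n'$ therefore contribute at most $n_0(\|\varphi\|_1^2+4\|w\|_2^2)$ in modulus.

As $\beta\to\infty$, the terms with $n\ne n'$ tend to

$$2\sum_{l=0}^{n_0-2}(n_0-1-l)\,\omega\big(X(\varphi)e^{-ls\hat H}X(\varphi)\big),$$

in which every summand is nonnegative. Dividing by $n_0$ and letting $n_0\to\infty$ gives (9). ∎

We next turn to the equal-time correlation. For an operator $A$ on the target orbitals, put $A^\circ=WAPW^\dagger$. By (6),

$$\|A^\circ-AP\|\le2\epsilon\|A\|,\qquad\|[h,A^\circ]\|\le\|[h^*,A]\|+2\epsilon\|A\|.\tag{11}$$

Define

$$Y=\Big(\frac1M\sum_{m\ge1}\sigma^x_m\Big)^{\!\circ},\qquad\Sigma=(p\,\sigma_0^x)^\circ,\qquad e_x=\|1-p_x^\circ\|_\omega .$$

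The operator $Y$ is a slow variable. Before dressing, it commutes with $\Pi$ and with the terminal, and each of its summands fails to commute with only one term of $V$. So (11) gives

$$\|Y\|\le1,\qquad\|[H,Y_x]\|\le C(M^{-1}+\epsilon).\tag{12}$$

Take the dressed product state in which every unit is in $(|+\rangle+|-\rangle)/\sqrt2$. By (5) and fermion parity, it shows that $E_0\le N(-g/2+\epsilon)$. The hopping between cells has norm at most $32\lambda N$, so $\omega(h_{\rm av})\le-g/2+Cg^2$. Since $h\ge1-p^\circ+gV^\circ-\epsilon$, it follows that

$$\frac1N\sum_xe_x^2\le Cg,\qquad\omega(V^\circ_{\rm av})\le-\tfrac12+Cg.$$

Replacing $V_x^\circ$ by $(pVp)_x^\circ$ costs $O(e_x)$. By (5) and number conservation,

$$\frac1N\sum_x\omega(Y_x\Sigma_x)\ge\tfrac12-C\sqrt g.\tag{13}$$

Let $A$ be an even terminal operator with $\|A\|\le C$ and $p_0Ap_0=c\,\sigma_0^x$. Insert $p_y^\circ$, which commutes with $Y_x$, on both sides of $Y_xA_y$. This gives, for all $x$ and $y$,

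$$\omega(Y_xA_y)=c\,\omega(Y_x\Sigma_y)+O(e_y+g).\tag{14}$$

Equation (14) also holds with $X_y$ in place of $A_y$ and $c=\frac12$. To see this, remove the exponentials in $X_y$ one at a time, starting from the right. Each removal acts on a terminal monomial $B_y$ applied to a ground state, and costs at most

$$\|B_y-B_y^\circ\|_\omega+s\,\|[H,B_y^\circ]\|\le C(e_y+g).$$

Hence $\|X_y-\Xi_y\|_\omega\le C(e_y+g)$.

It remains to pass from the local correlation (13) to the $k=0$ component. Use the Haar basis of the torus. Besides the constant function, it contains three functions $\psi$ for each dyadic square of side $b=2,4,\dots,L$, with values $\pm1/b$ on that square. Completeness gives

$$\frac1N\sum_x\omega(Y_xX_x)-\omega(Y_{\rm av}X_{\rm av})=\frac1N\sum_\psi\omega\big(Y(\psi)X(\psi)\big).\tag{15}$$

Each $\psi$ sums to zero along every row or along every column of its square. Taking partial sums, we find $\psi(x)=\sum_yw_{xy}$ with $w$ supported in the square and $|w|\le\frac12$. Lemma 2 then gives $\chi(\psi)\le Cg^{-12}b^2$.

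The double commutator $[Y_x,[H,Y_y]]$ vanishes for $|x-y|>1$. Using (12) and $\|\psi\|_2=1$,

$$\omega\big(Y(\psi)\hat HY(\psi)\big)=\tfrac12\omega\big([Y(\psi),[H,Y(\psi)]]\big)\le C(M^{-1}+\epsilon).$$

Apply the Schwarz inequality with the weights $(1-e^{-s\hat H})^{\pm1/2}$. This is allowed because $\chi(\psi)<\infty$ makes $X(\psi)$ map ground states into the excited subspace. We obtain

$$|\omega(Y(\psi)X(\psi))|^2\le s\,\omega\big(Y(\psi)\hat HY(\psi)\big)\,\chi(\psi)\le Cg^{-12}b^2(M^{-1}+\epsilon).$$

There are $3N/b^2$ functions of scale $b$, and $\sum_b1/b\le1$. The right side of (15) is therefore at most $Cg^{-6}(M^{-1}+\epsilon)^{1/2}$ in modulus, uniformly in $L$. Choose $M$ and $\epsilon$ to make this smaller than $\sqrt g$. Equations (13)–(15) then give

$${\rm Re}\,\omega(Y_{\rm av}\Sigma_{\rm av})\ge\tfrac12-C\sqrt g.$$

Now take $A=\Delta_{a_1a_2}n_{a_+}+{\rm h.c.}$ The operator $n_{a_+}$ contains $\frac12\sum_\sigma a_{0\sigma}^\dagger a_{3\sigma}$, and a direct evaluation gives $p_0Ap_0=-\sigma^x_0$. For small $g$, (14) yields

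$$\|A_{\rm av}\|_\omega\ge|\omega(Y_{\rm av}A_{\rm av})|\ge\tfrac14\qquad\text{for all }L.\tag{16}$$

Before expressing (16) through three actual sites, we show that bare pairs do not order. The expansion below is related to those used for quantum lattice systems [19]. It requires no gap for the full Hamiltonian.

**Lemma 3.** *Let $g$ be small enough. Let $A$ and $B$ act on sets of cells $S$ and $S'$ at distance $R\ge1$. Suppose that $\Gamma_rA\Gamma_r^{-1}=\phi A$ with $\phi\ne1$ for some $r$. Then every ground state $\Omega$ satisfies*

$$|\langle\Omega,AB\Omega\rangle|\le C^{|S|+|S'|}\|A\|\|B\|e^{-R}.$$

*Proof.* Put $h^0=\Pi^\circ+h(1-1^\circ)$, so that $h^0p^\circ=0$ and $h^0\ge1-p^\circ$. The range of $p^\circ$ lies in a single eigenspace of the cell's $\Gamma_r$. This also holds on odd cells, since $\overline{\Gamma_r}$ is proportional to $\Gamma_r$. Write

$$H=\sum_xh_x^0+\sum_Zv_Z,\qquad\sum_{Z\ni x}\|v_Z\|\le v_*=Cg,$$

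where $Z$ runs over cells and bonds, and every term commutes with $\Gamma_r$.

Expand $\langle\Omega,e^{-T\hat H}ABe^{-T\hat H}\Omega\rangle$ in the $v_Z$, treating $A$ and $B$ as two additional vertices at time zero. Each vertex has an incoming and an outgoing leg on each of its cells. Insert $1=p^\circ+(1-p^\circ)$ on every leg. The label is constant between consecutive vertices on a cell. Call such a stretch *excited* if its label is $1-p^\circ$.

Let $\mathcal C$ consist of $A$, $B$ and all vertices joined to them through excited stretches. At fixed $\mathcal C$, the only restriction on the other vertices is that they avoid the excited stretches of $\mathcal C$. Summing over them restores the evolution generated by

$$H_D=H-\sum_{Z\cap D\ne\emptyset}v_Z,$$

where $D$ is the set of cells on such stretches at the given time.

We have $H_D\ge E_0-v_*|D|$, and the cells of $D$ are decoupled in $H_D$. When all of them are excited, $H_D\ge E_0+|D|/2$, provided $v_*\le\frac12$. The contribution of $\mathcal C$ is therefore at most

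$$\|A\|\|B\|\prod\|v_Z\|\;e^{-\tau/2},$$

where $\tau$ is the total length of its excited stretches.

Suppose $\mathcal C$ contains $n$ vertices $v_Z$, and choose a spanning forest rooted at $A$ and $B$. Each $v_Z$ has at most four legs, so there are at most $C^{n+|S|+|S'|}$ choices of leg labels and forest shapes. Summing over the type and time of the vertex at the end of a forest edge costs at most $v_*\int_0^\infty e^{-t/4}dt=4v_*$. The sum over all $\mathcal C$ thus converges for small $g$, with a factor $e^{-\tau/4}$ to spare. In particular, those $\mathcal C$ with a stretch reaching time $\pm T$ contribute nothing as $T\to\infty$.

In the remaining terms, suppose the component of $A$ does not contain $B$. Decompose its excited stretches according to the eigenvalue of the cell's $\Gamma_r$, which is constant along each stretch. Every $v_Z$ conserves the product of these eigenvalues. All external legs of the component carry $p^\circ$, and on each cell equally many enter and leave. The term therefore vanishes unless $\phi=1$.

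So $A$ and $B$ must be connected, which requires $n\ge R$. Summing $(Cv_*)^n$ over $n\ge R$ proves the lemma. ∎

To obtain Theorem 1(b), decompose each fermion operator into components of definite color. Any product of one or two annihilators then satisfies the hypothesis of Lemma 3. Suppose label 4 attains the distance $R$. If 3 is at least $R/2$ away from 4, take $A=c_4$, and otherwise take $A=c_3c_4$. In both cases $A$ is at least $R/2$ away from the remaining operators. This gives the stated decay.

The row sums of the two-particle density matrix are therefore bounded uniformly in $L$, and so are its eigenvalues. The operator $\tilde c$ transforms exactly as $c$, so the same proof applies to it. By the Lieb–Robinson bound [20], $c_1(t)c_2(t')$ is approximated in norm, uniformly in $L$, by local operators with the same transformation law. Lemma 3 then shows that its average over cells, with any bounded modulation, has $\|\cdot\|_\omega\to0$.

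To obtain Theorem 1(a), sum $\Delta_{ij}(1-n_k)$ over the $q_1$ copies $i$ of $a_1$, the $q_2$ copies $j$ of $a_2$, and the $q_+$ copies $k$ of $a_+$. The result is

$$\sqrt{q_1q_2}\;\Delta_{a_1a_2}\,(q_+-n_{a_+}-\nu_+),\qquad0\le\nu_+\le\nu .$$

Add the adjoint and average over cells. The term with $q_+$ is a bare pair, so its $\omega$-norm is $O(1/L)$ at fixed parameters. For the term with $\nu_+$, recall from step (vi) that $h=h_1+\Lambda\nu$ with $h_1$ independent of $\Lambda$. Hence $\omega(\nu_{\rm av})\le\|h_1\|/\Lambda$, and this term is as small as we wish, uniformly in $L$, when $\Lambda$ is large. By (16), the whole sum has $\omega$-norm at least $\sqrt{q_1q_2}/8$ for large $L$.

Permuting the copies of a site simultaneously in all cells is a symmetry of $H$, so all triples $(i,j,k)$ have the same norm. The triangle inequality gives

$$\|(O+O^\dagger)_{\rm av}\|_\omega\ge\frac1{8q_+\sqrt{q_1q_2}}.$$

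Since $\overline O=O^\dagger$, the operator $(O+O^\dagger)_x$ is the ordinary translate on every cell. Squaring, using number conservation, and passing to the real gauge gives (2). The $\ell^2$ sites can be arranged in the cell at will, so we may place $i,j,k$ consecutively. This completes the proof of Theorem 1.

Finally, we prove Theorem 2. Equations of motion have long been used to relate composite and bare pair amplitudes [12,21]. Here they give

$$\tilde c_{i\sigma}=c_{i\sigma}+\frac1U\Big(\sum_jt_{ij}c_{j\sigma}-i\dot c_{i\sigma}(0)\Big).$$

Put $F_\delta(t,t')=N_s^{-1}\sum_ic_{i\uparrow}(t)c_{i+\delta,\downarrow}(t')$. The correlated pair sum is then a fixed linear combination of $F_\delta$, $\partial_tF_\delta$, $\partial_{t'}F_\delta$ and $\partial_t\partial_{t'}F_\delta$ at $t=t'=0$, with $|\delta|\le2r_0+1$.

For bounded interactions of finite range, the $n$-fold commutator of $H$ with $c$ has norm at most $C^nn!$, uniformly in the volume [20]. For small $t_0$, truncating the Taylor series of $c(t)$ at degree $n$ therefore causes an error at most $2^{-n}$ on $|t|\le t_0$. The truncated $F_\delta$ is a polynomial of degree $n$ in each variable. It has the same four derivatives at the origin, and its $\omega$-norm is at most $m+3\cdot2^{-n}$.

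Bernstein's inequality states that $|f'(0)|\le(n/t_0)\max_{|t|\le t_0}|f(t)|$ for a polynomial of degree $n$. It extends to vector-valued polynomials by duality. Applying it in each variable gives $\tilde m\le Cn^2(m+2^{-n})$. The choice $n=1+\lceil\log_2(1/m)\rceil$ proves (3). If $m=0$, let $n\to\infty$. ∎

The two theorems separate the alternatives raised in Ref. [11]. If the operator used there has ODLRO, then so does a pair of bare electrons at some bounded separation in space and time. That operator may be a better probe, but it does not signal order of a different symmetry. A density factor on a third site can signal such an order, even with charge $2e$ and only a uniform on-site repulsion. A bound on the two-particle density matrix alone therefore cannot exclude a charge-$2e$ condensate in a Hubbard model.

Several questions remain. Our hopping matrix is designed, with widely separated scales and an enormous cell, and the lower bound in (2) is correspondingly small. Its mean density is one electron per site, with neighboring cells related by particle-hole conjugation. We make no claim of $d_{x^2-y^2}$ symmetry, and we have not addressed the Meissner effect. For the uniform doped model, we have not shown whether $\tilde m$ stays positive, nor whether $t=t'$ suffices in Theorem 2.

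In summary, we have proved that a 2D Hubbard model with uniform on-site repulsion can have ODLRO of a correlated pair while all conventional pair correlations decay exponentially. We have also proved that the projected pair of Ref. [11] can order only together with bare pairs, possibly at unequal times.

---

[1] P. W. Anderson, Science **235**, 1196 (1987).

[2] S. Zhang, J. Carlson and J. E. Gubernatis, Phys. Rev. Lett. **78**, 4486 (1997); M. Qin *et al.*, Phys. Rev. X **10**, 031016 (2020).

[3] H. Xu *et al.*, Science **384**, eadh7691 (2024).

[4] W.-F. Tsai and S. A. Kivelson, Phys. Rev. B **73**, 214510 (2006).

[5] M. Kainth and M. W. Long, arXiv:1904.07138.

[6] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[7] B. Fauseweh, arXiv:2612.34872.

[8] S.-Q. Shen and Z.-M. Qiu, Phys. Rev. Lett. **71**, 4238 (1993); A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[9] T. Koma, arXiv:2201.13135.

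[10] C. N. Yang, Rev. Mod. Phys. **34**, 694 (1962).

[11] K. Kuroki, H. Aoki, T. Hotta and Y. Takada, arXiv:cond-mat/9606143.

[12] E. Abrahams, A. Balatsky, D. J. Scalapino and J. R. Schrieffer, Phys. Rev. B **52**, 1271 (1995); J. Linder and A. V. Balatsky, Rev. Mod. Phys. **91**, 045005 (2019).

[13] Z. Dong, arXiv:2611.14615.

[14] J.-T. Jin, P. Li and Y. Zhou, arXiv:2609.24445; S.-H. Shi, Z. Wu, J. Hu and Z.-X. Li, arXiv:2604.15056.

[15] J. Kempe, A. Kitaev and O. Regev, SIAM J. Comput. **35**, 1070 (2006); N. Schuch and F. Verstraete, Nat. Phys. **5**, 732 (2009).

[16] S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).

[17] E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994); A. Jaffe and F. L. Pedrocchi, Ann. Henri Poincaré **16**, 189 (2015).

[18] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978); T. Kennedy, E. H. Lieb and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988).

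[19] N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[20] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Sec. 6.2.1. The commutator estimates there apply unchanged to even fermionic interactions.

[21] S.-C. Zhang, Phys. Rev. B **42**, 1012 (1990); T. D. Stanescu, I. Martin and P. Phillips, Phys. Rev. B **62**, 4300 (2000).
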